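# The Weil–Petersson width of the hexagon graph has order $\sqrt{|\chi|}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abadie showed that the zero-shear map $Q$ from the hexagon graph to the Weil–Petersson completion of Teichmüller space is a quasi-isometry whose width and Lipschitz constant are $O(\sqrt{m\log m})$, where $m=|\chi|$. We prove that both have order exactly $\sqrt m$, uniformly in the genus and the number of punctures. We also show that a flip moves $Q$ by a universally bounded distance, and that the remaining quasi-isometry constants are polynomial in $m$. The main new ingredient is that every hyperbolic surface has a hexagon decomposition of total length $O(m)$.

## 1. Introduction

Let $\Sigma$ be an oriented surface of genus $g$ with $n$ punctures. Put $m=2g-2+n$ and $\xi=3g-3+n$. We assume $\xi\ge1$, so that $m/2\le\xi\le 3m/2$. Let $(\overline{\mathcal T},d)$ be the Weil–Petersson (WP) completion of the Teichmüller space $\mathcal T$ of $\Sigma$. The letters $c,C$ denote positive universal constants, which may change from line to line.

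A *hexagon decomposition* $H=(\Gamma,\mathcal A)$ consists of a multicurve $\Gamma$ and an ideal triangulation $\mathcal A$ of $\Sigma\smallsetminus\Gamma$, all of whose ends are regarded as punctures. It has $3m$ arcs and $2m$ triangles, which become hexagons after truncation. The *hexagon graph* $\mathscr H$ of Gültepe and Parlier [GP] has these as vertices. Its edges are flips and curve additions. A curve addition adds to $\Gamma$ a *compatible* curve, that is, an essential non-peripheral simple curve of $\Sigma\smallsetminus\Gamma$ meeting each arc at most once. The arcs are cut along the new curve and parallel arcs are identified.

Let $Q(H)\in\overline{\mathcal T}$ be the noded surface on which $\Gamma$ is pinched and all shears along $\mathcal A$ vanish. Put
$$\operatorname{width}(Q)=\sup_{X\in\overline{\mathcal T}}\ \inf_{H}\ d(X,Q(H)).$$

### Previous results

Brock [Br] proved that the pants graph is quasi-isometric to $\overline{\mathcal T}$, and $\mathscr H$ is quasi-isometric to the pants graph by [GP]. Abadie [A2] proved that $Q$ is a quasi-isometry. Using her subsequent work [A3], she obtained the best known bounds:
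$$\operatorname{width}(Q)\le47\sqrt{m\log(8\pi m)},\qquad \operatorname{Lip}(Q)\le C\sqrt{m\log(8\pi m)}.$$
Her bounds for a single flip are $35\sqrt{m\log(8\pi m)}$ in the WP metric and $C\log(2m)$ in the Teichmüller metric. Her lower quasi-isometry inequality comes from compactness and has no estimate on its constants.

### New results

**Theorem A.** For all $g,n$ with $\xi\ge 1$,
$$\tfrac32\sqrt{3g-3+n}\ \le\ \operatorname{width}(Q)\ \le\ C\sqrt{2g-2+n}.$$

**Theorem B.**

1. If $H,H'$ differ by a flip, then $d(Q(H),Q(H'))\le 9$. Their Teichmüller distance in the common stratum is at most $\frac12\log3$.
2. $c\sqrt m\le\operatorname{Lip}(Q)\le C\sqrt m$.
3. For all $H,H'$,
$$\frac{c\,d_{\mathscr H}(H,H')}{m^2\log(2m)}-Cm^{3/2}\ \le\ d(Q(H),Q(H'))\ \le\ C\sqrt m\;d_{\mathscr H}(H,H').$$

The orders of the width and of the Lipschitz constant are therefore determined. We do not compute $C$, and we do not claim that the left inequality in B(3) is sharp.

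The upper bounds follow from two further theorems. Let $\Gamma$ be a multicurve, realized geodesically on a finite-area hyperbolic surface $X$. We allow $X$ to be noded along part of $\Gamma$, and treat a node as two cusps. A *truncation* $N$ is a union of pairwise disjoint closed sets:

- an embedded horoball neighbourhood of each cusp, with no restriction on its boundary length;
- an embedded collar of constant width $\ge0$ about each unpinched curve of $\Gamma$.

Let $X^N$ be the compact surface obtained by cutting out $N$. For an arc $a$, let $\ell^N(a)$ be the least length of a representative in $X^N$ with endpoints on $\partial X^N$. The length of a system of curves or arcs is the sum of the lengths of its members.

**Theorem C.** Every $X\in\overline{\mathcal T}$ has a hexagon decomposition $(\Gamma,\mathcal A)$, with $\Gamma$ containing the nodes of $X$, and a truncation $N$ such that
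$$\ell_X(\Gamma)\le Cm\qquad\text{and}\qquad \ell^N(a)\le C\quad\text{for all }a\in\mathcal A .$$

**Theorem D.** Let $H=(\Gamma,\mathcal A)$, let the nodes of $X\in\overline{\mathcal T}$ belong to $\Gamma$, and let $N$ be any truncation. Then
$$d(X,Q(H))\le C\sqrt{m+\ell_X(\Gamma)+\ell^N(\mathcal A)} .$$

Theorems C and D give the upper bound in Theorem A at once. Each removes a different logarithm. The short hexagon decompositions of Parlier [P1] and Abadie [A1] have curves and arcs of length $O(\log m)$, which gives total length $O(m\log m)$. Theorem C obtains $O(m)$ by allowing individual curves to be long. The estimate of [A3] truncates at horocycles of length $1/4$, for which the arcs can have total length of order $m\log m$ even on $Q(H)$. Theorem D extends the doubling argument of [A3] to arbitrarily long boundaries.

## 2. Conventions and quoted results

The WP norm of a harmonic Beltrami differential is given by $\|\mu\|^2=\int|\mu|^2dA$. For any Beltrami differential, this integral bounds the squared norm of the tangent vector it represents. For disconnected surfaces we use the product metric. The estimates of Section 4 then hold for disconnected surfaces too, by adding squares.

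We use the collar theorem and the thick–thin decomposition [Bu], together with the following facts.

**(F1)** [Ma, W1] The stratum $\mathcal S(\Gamma)$ of surfaces noded exactly along $\Gamma$ has convex closure, isometric to the product of the WP completions for the components of $\Sigma\smallsetminus\Gamma$. Length functions extend continuously to maps $\overline{\mathcal T}\to[0,\infty]$.

**(F2)** (Wolpert [W2].) If $P$ is a pants decomposition and $O_P$ is the surface noded along $P$, then $d(X,O_P)\le\sqrt{2\pi\ell_X(P)}$.

**(F3)** (Gardiner [Ga].) For a geodesic $L\subset\mathbb H$ with endpoints $a,b$, put
$$\theta_L=\frac{(a-b)^2\,dz^2}{(z-a)^2(z-b)^2}.$$
For a simple closed geodesic $\gamma$, put $\Theta_\gamma=\sum_L\theta_L$, summed over its lifts. Then $d\ell_\gamma(\mu)=\frac2\pi\operatorname{Re}\int_X\mu\,\Theta_\gamma$.

**(F4)** (Thurston [Th, Theorem 5.1].) For $X$ of finite area, $d\log\ell$ embeds the sphere of compactly supported projective measured laminations as a convex sphere surrounding the origin of $T_X^*\mathcal T$.

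Let $\Omega(X)$ be the finite-dimensional space of integrable holomorphic quadratic differentials on $X$. Every projective lamination is a limit of distinct simple closed curves $\gamma_j$, and their lengths tend to infinity. So by (F3) and (F4), every nonzero $q\in\Omega(X)$ is a limit
$$q=\lim_j t_j\Theta_{\gamma_j},\qquad t_j>0,\quad t_j\to0. \tag{1}$$

**(F5)** (Shadowing for the geodesic flow.) There are $\eta\in(0,\frac12)$ and $T\ge1$ with the following property. Suppose a bi-infinite path in $\mathbb H$ alternates geodesic segments of length $\ge T$ with segments of length $\le\eta$. Suppose also that the final tangent vector of each long segment is $\eta$-close to the initial tangent vector of the next. Then the path is a quasi-geodesic contained in the $1$-neighbourhood of a geodesic.

**(F6)** (Petersen [Pe].) For even $k$, the edges of a finite $k$-regular multigraph, with loops allowed, can be partitioned into $k/2$ spanning $2$-regular subgraphs.

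## 3. Hexagon decompositions of linear length

It suffices to prove Theorem C on each component of a noded surface. So in this section $X$ is a connected hyperbolic surface of area $2\pi m$.

We first find a very long simple geodesic with a small weight, whose weighted length is $O(m)$ and which has definite mass near every point of a net. We then round it to a multicurve.

We write $|q|$ for the pointwise hyperbolic norm of a quadratic differential, and $\operatorname{dist}$ for hyperbolic distance. If $E\subset\mathbb H$ is $\epsilon$-separated, comparing areas gives
$$\sum_{p\in E,\ \operatorname{dist}(x,p)\ge r}e^{-2\operatorname{dist}(x,p)}\le C_\epsilon e^{-r}. \tag{2}$$

We have $|\theta_L|(x)=\operatorname{sech}^2\operatorname{dist}(x,L)$. For a simple closed geodesic $\gamma$, define
$$S_\gamma(x)=\sum_L\operatorname{sech}^2\operatorname{dist}(x,L)\ \ge\ |\Theta_\gamma|(x).$$
The lifts of $\gamma$ are uniformly separated. Applying (2) to their nearest points to $x$ shows that the series converges locally uniformly and tends to $0$ in the cusps. Unfolding gives
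$$\int_XS_\gamma\,dA=\ell(\gamma)\int_{\mathbb R}\operatorname{sech}r\,dr=\pi\ell(\gamma). \tag{3}$$

### 3.1. A maximum principle

Because $\gamma$ is simple, the series $\Theta_\gamma$ cannot cancel everywhere. The auxiliary function used below is familiar from co-Minkowski geometry; compare [BF].

**Lemma 1.** $\sup S_\gamma\le3\sup|\Theta_\gamma|$.

*Proof.* For $r\ge0$ put
$$u(r)=1-\sinh r\,\operatorname{arccot}(\sinh r)=\int_0^1\frac{\tau^2\,d\tau}{\sinh^2r+\tau^2}.$$
The integral shows that $\frac13\operatorname{sech}^2r\le u(r)\le\operatorname{sech}^2r$. For $r>0$, differentiation gives
$$u''=u+\operatorname{sech}^2r,\qquad u'\tanh r=u-\operatorname{sech}^2r .$$

Let $u_L=u(\operatorname{dist}(\cdot,L))$. Let $v$ be a unit vector at distance $r>0$ from $L$, making angle $\phi$ with the equidistant curve. Then
$$\operatorname{Hess}u_L(v,v)=u''\sin^2\phi+u'\tanh r\cos^2\phi=u-\operatorname{sech}^2r\cos2\phi .$$
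Taking $L=i\mathbb R_+$ and $\theta_L=dz^2/z^2$, we see that $\operatorname{sech}^2r\cos2\phi=\operatorname{Re}\theta_L(v,v)$. Hence, along a unit-speed geodesic segment $\omega$ disjoint from $L$,
$$(u_L\circ\omega)''=u_L\circ\omega-\operatorname{Re}\theta_L(\dot\omega,\dot\omega). \tag{4}$$
This also holds if $\omega\subset L$, where it reads $0=1-1$.

The function $U=\sum_Lu_L$ is positive and continuous on $X$ and tends to $0$ in the cusps. So it attains a maximum at some point $x$. Since $\gamma$ is simple, there is a short geodesic segment $\omega$ centred at $x$ that is either contained in $\gamma$ or disjoint from it. After lifting $\omega$, equation (4) holds for every $L$. The series of functions and the series of second derivatives both converge uniformly on $\omega$. Therefore, at $x$,
$$0\ge(U\circ\omega)''=U(x)-\operatorname{Re}\Theta_\gamma(\dot\omega,\dot\omega).$$
Thus $S_\gamma\le3U\le3\sup|\Theta_\gamma|$. ∎

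### 3.2. A weighted geodesic through a net

**Lemma 2.** There are universal constants $R_0,R_1$ with the following property. Let $R\ge R_0$ and $t_0>0$. Let $E\subset X$ be nonempty, with $2R$-separated preimage $\tilde E\subset\mathbb H$. Then there are a simple closed geodesic $\gamma$ and $t\in(0,t_0)$ such that:

1. $t\,\ell(\gamma)\le12m$;
2. for every $p\in\tilde E$, at least $1/(4t)$ lifts of $\gamma$ meet $B(p,R_1)$.

*Proof.* For $p\in\tilde E$, let $k_p$ be the differential $4\,dz^2$ in a unit disc coordinate centred at $p$. Choose these coordinates equivariantly under the deck group. Then
$$|k_p|(x)=\operatorname{sech}^4\big(\operatorname{dist}(x,p)/2\big)\le16e^{-2\operatorname{dist}(x,p)}.$$
Put $q=\sum_pk_p$. At most one point of $\tilde E$ lies at distance less than $R$ from any given point. By (2), for $R_0$ large we have $|q|\le5/4$ everywhere and $|q|\ge3/4$ on $\tilde E$. In particular, $q$ descends to a nonzero element of $\Omega(X)$.

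The supremum of $|\cdot|$ is a norm on $\Omega(X)$. So (1) provides $\gamma$ and $t<t_0$ with $t|\Theta_\gamma|\le2$ everywhere and $t|\Theta_\gamma|\ge\frac12$ on $\tilde E$. By Lemma 1,
$$tS_\gamma\le6\ \text{ everywhere},\qquad tS_\gamma\ge\tfrac12\ \text{ on }\tilde E .$$
The first assertion now follows from (3).

Fix $p\in\tilde E$, and let $y_L$ be the point of the lift $L$ nearest to $p$. Then
$$\operatorname{sech}^2\operatorname{dist}(p,L)\le C\int_{B(y_L,1)}e^{-2\operatorname{dist}(p,y)}\operatorname{sech}^2\operatorname{dist}(y,L)\,dA(y).$$
Summing over distant lifts gives, for $r\ge1$,
$$t\!\!\sum_{\operatorname{dist}(p,L)\ge r}\!\!\operatorname{sech}^2\operatorname{dist}(p,L)\le C\int_{\operatorname{dist}(p,y)\ge r-1}e^{-2\operatorname{dist}(p,y)}\,tS_\gamma(y)\,dA(y)\le Ce^{-r}.$$
The last constant does not depend on $R$. Choose $R_1$ with $Ce^{-R_1}\le\frac14$. The lifts meeting $B(p,R_1)$ then contribute at least $\frac14$ to $tS_\gamma(p)$, and each contributes at most $t$. ∎

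### 3.3. Rounding

**Proposition 3.** There is a universal $R\ge1$ such that $X$ contains a geodesic multicurve $\Gamma_1$, possibly empty, of length at most $Cm$, which passes within $3R$ of every point of injectivity radius at least $R$.

*Proof.* **Constants.** Take $\eta,T$ from (F5). Let $L_0$ be a geodesic, let $z\in L_0$, and let $J$ be the perpendicular segment of length $\eta'$ centred at $z$. Call a geodesic *admissible* if it equals $L_0$ or is disjoint from it. Admissible geodesics whose distance to $z$ tends to $0$ converge to $L_0$, because a limit passes through $z$ and cannot cross $L_0$. So we can fix universal constants $\eta'\le\eta$ and then $\delta\le\eta'$ such that:

- admissible geodesics meeting $J$ are transverse to it, and their tangent vectors on $J$ that point to the same side are mutually $\eta$-close;
- every admissible geodesic meeting $B(z,2\delta)$ crosses the interior of $J$.

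Let $M$ be the least number of $\delta$-balls covering a ball of radius $R_1$. Put $R=\max(R_0,R_1+T+3)$.

**Transversals.** Let $E$ be a maximal $2R$-separated subset of $\{\operatorname{inj}\ge R\}$. If $E$ is empty, take $\Gamma_1=\emptyset$. Otherwise $\tilde E$ is $2R$-separated and $|E|\le Cm$. Apply Lemma 2 with $t_0=1/(8M)$. Let $k$ be the largest even integer not exceeding $1/(4Mt)$. Then $k\ge1/(8Mt)$.

For each $p\in E$, choose a lift $\tilde p$. One of the $M$ balls covering $B(\tilde p,R_1)$ meets at least $k$ lifts of $\gamma$. Choose one of these lifts as $L_0$, and choose $z\in L_0$ in that ball. All lifts of $\gamma$ are admissible, so at least $k$ of them cross $J$. Take a subsegment of $J$ crossed exactly $k$ times, with endpoints off the lifts of $\gamma$, and let $I_p$ be its projection to $X$.

We have $I_p\subset B(p,R_1+2)$. Hence the $I_p$ are embedded and disjoint, and their distinct lifts are at distance at least $T$ from each other.

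**Surgery.** The segments $I_p$ cut $\gamma$ into arcs with disjoint interiors, each of length at least $T$. Form a multigraph whose vertices are the two sides of each $I_p$ and whose edges are these arcs. It is $k$-regular. By (F6), some spanning $2$-regular subgraph has total length at most
$$\frac2k\,\ell(\gamma)\le16Mt\,\ell(\gamma)\le192Mm .$$

Keep only the arcs of this subgraph. Exactly two arc-ends remain on each side of each $I_p$. In a thin rectangle around $I_p$, join the two ends on one side to the two on the other by disjoint paths. This produces a family of disjoint simple closed curves.

Each of these curves is homotopic to a broken geodesic that alternates retained arcs with subsegments of the $I_p$. The broken geodesics have total length at most $192Mm+2\eta|E|\le Cm$, and every $I_p$ meets one of them. At each visit to $I_p$, the path arrives from one side and leaves on the other. So its lifts satisfy (F5), and it lies within distance $1$ of a closed geodesic homotopic to it.

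These closed geodesics are simple and pairwise disjoint or equal. Let $\Gamma_1$ be their union. It has length at most $Cm$ and passes within $R_1+3\le R$ of every $p\in E$. The maximality of $E$ completes the proof. ∎

### 3.4. Proof of Theorem C

Enlarge $\Gamma_1$ to a multicurve $\Gamma$ by adding disjoint simple closed geodesics of length at most $2R$ for as long as possible. At most $3m/2$ curves are added, so $\ell(\Gamma)\le Cm$.

Define $N$ as follows. At each cusp, use the horocycle of length $1$. About a curve of $\Gamma$ of length $\ell$, use the collar extending to distance $w$ on each side, where $\ell\cosh w=\max(1,\ell)$. By the collar theorem, $N$ is a truncation.

We claim that every $x\in X$ lies within $3R$ of $N$. By Proposition 3 we may assume $\operatorname{inj}(x)<R$. The shortest geodesic loop $\beta$ at $x$ is then simple and has length $|\beta|<2R$. There are three cases.

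- **$\beta$ is peripheral.** Normalize its holonomy to $z\mapsto z+1$. The corresponding lift of $x$ has height at least $1/(2\sinh R)$, so $\operatorname{dist}(x,N)\le R$.
- **$\beta$ is homotopic to a curve of $\Gamma$, of length $\ell$.** Let $r$ be the distance from the lift of $x$ to the corresponding axis. Then $\sinh(|\beta|/2)=\sinh(\ell/2)\cosh r$, so $\ell\cosh r\le2\sinh R$. If $r\ge w$, then $\cosh(r-w)\le\cosh r/\cosh w\le2\sinh R$. Hence $\operatorname{dist}(x,N)\le R+1$.
- **Neither holds.** By maximality, the geodesic homotopic to $\beta$ crosses $\Gamma$. So $\beta$ itself meets $\Gamma$, and $\operatorname{dist}(x,N)\le R$.

This proves the claim.

To obtain the arcs we use the standard Voronoi construction [BE], as in [P1] and [A2, §6.1]. The points of $X^N$ with at least two shortest paths to $\partial X^N$ form a finite graph, which is a spine of $X^N$. For each edge, the two shortest paths from an interior point form a dual arc. The dual arcs cut $X^N$ into polygons, one for each vertex of the spine.

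At a vertex of valence greater than three, subdivide the polygon by diagonals. Each diagonal is homotopic to the union of two shortest paths from that vertex to $\partial X^N$. The result is a maximal arc system $\mathcal A$ with $\ell^N(a)\le6R$ for every $a\in\mathcal A$. ∎

## 4. The distance to a zero-shear surface

We use two estimates from [A2, §5], which go back to Wolpert's proof of incompleteness. We include the proofs because we need the first for general cylinders.

**Lemma 4.**

1. Let a finite-type Riemann surface $Y$ contain disjoint conformal cylinders of moduli $M_j$ whose cores form a multicurve. Let $Y_\infty$ be the noded surface obtained by cutting each cylinder at its middle circle and extending both halves to infinite length. Then $d(Y,Y_\infty)\le\pi\big(2\sum_j1/M_j\big)^{1/2}$.
2. Let $\hat X$ be obtained from a hyperbolic surface $X$ by cutting along a geodesic multicurve $\Gamma$ and attaching half-infinite flat cylinders isometrically. Then $d(X,\hat X)\le6\sqrt{\ell_X(\Gamma)}$.

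*Proof.* (1) For $t\ge1$, let $Y_t$ be obtained by lengthening the $j$-th cylinder to $(\mathbb R/\mathbb Z)\times(0,tM_j)$. This is a plumbing family converging to $Y_\infty$.

Its tangent vector is represented by the infinitesimal stretch $y\mapsto y+sv(y)$ with $v'(y)=\frac2t\sin^2\frac{\pi y}{tM_j}$, since $\int v'=M_j$. The corresponding Beltrami differential has modulus $v'/2$ on the cylinders and vanishes elsewhere. By the Schwarz lemma, the hyperbolic area form on the cylinder is at most $\big(\frac{\pi}{tM_j}\big)^2\csc^2\frac{\pi y}{tM_j}\,dx\,dy$. Hence
$$\|\dot Y_t\|^2\le\frac{\pi^2}{2t^3}\sum_j\frac1{M_j}.$$
Take square roots and integrate over $[1,\infty)$.

(2) Graft flat cylinders of height $t$ along $\Gamma$. The tangent vector to this path is represented by a Beltrami differential of modulus $1/(2t)$ supported on the cylinders. The hyperbolic metric of a grafted surface is at most its grafting metric [Mc], so the cylinders have hyperbolic area at most $t\ell_X(\Gamma)$. The speed is therefore at most $\frac12\sqrt{\ell_X(\Gamma)/t}$, and the part $0\le t\le1$ has length at most $\sqrt{\ell_X(\Gamma)}$.

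At $t=1$ the cylinders have moduli $1/\ell_X(\gamma)$. Apply (1) and use $1+\pi\sqrt2<6$. ∎

### Proof of Theorem D

**Step 1: the double.** Let $b_j$ be the lengths of the components of $\partial X^N$. A horocycle has length equal to the area it cuts off, and $\cosh w\le1+\sinh w$. Therefore
$$\sum_jb_j\le2\ell_X(\Gamma)+\operatorname{area}(N)\le2\ell_X(\Gamma)+2\pi m. \tag{5}$$

Join $X^N$ to its mirror image by flat cylinders of circumference $b_j$ and height $8$, without twisting. This gives a closed Riemann surface $Z$, possibly disconnected, with a piecewise hyperbolic and flat length element $\sigma$. It is marked by the double of $\Sigma$ cut along $\Gamma$, with neighbourhoods of the punctures removed. The doubles of the arcs of $\mathcal A$ form a pants decomposition $P$ of this double, which depends only on $H$.

**Step 2: the hyperbolic length element of $Z$ satisfies $\rho_Z\le4\sigma$.** Let $\tilde X^N\subset\mathbb H$ be a connected lift of a component of $X^N$. Each complementary region is convex and is bounded by a horocycle, an equidistant curve or a geodesic. In such a region, let $s$ be arclength along the boundary and let $r$ be the distance from it. The metric is
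$$dr^2+f(r)^2ds^2,\qquad f(r)=\cosh r-\kappa\sinh r,\qquad 0\le\kappa\le1 .$$
With $y=\int_0^rdr/f$, it becomes $f^2(ds^2+dy^2)$. Since $e^{-r}\le f\le\cosh r$, we have $y<8$ for $r\le2$, and $y>\frac12$ at $r=1$.

Consequently the projection $\tilde X^N\to X^N$ extends to a holomorphic map $\Phi$ from the open $2$-neighbourhood of $\tilde X^N$ into $Z$. The extension sends $(s,r)$ to the point $(s,y)$ of the adjacent cylinder. If $x$ lies within distance $1$ of $\tilde X^N$, the Schwarz lemma on $B(x,1)$ gives, at $x$,
$$\Phi^*\rho_Z\le\coth(\tfrac12)\,\rho_{\mathbb H}\le\coth(\tfrac12)\cosh(1)\,\Phi^*\sigma\le4\,\Phi^*\sigma .$$
Together with the mirror statement, this covers all of $Z$ except points of the cylinders with heights in $[\frac12,\frac{15}2]$. Each such point is the centre of an immersed Euclidean disc of radius $\frac12$. So the Schwarz lemma gives $\rho_Z\le4\sigma$ there too.

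**Step 3: two ways to pinch $Z$.** The double of an arc $a$ has a representative of $\sigma$-length $2\ell^N(a)+16$. By Step 2 and (F2),
$$d(Z,O_P)\le\sqrt{2\pi\big(8\ell^N(\mathcal A)+192m\big)} .$$

For a surface $Y$ in the closure of $\mathcal S(\Gamma)$, let $\mathbf DY$ be the noded double, consisting of $Y$ and its mirror image. By (F1),
$$d(\mathbf DY,\mathbf DY')=\sqrt2\,d(Y,Y'). \tag{6}$$

In the coordinates $(s,y)$, half-collars and cusp neighbourhoods are straight cylinders. So attaching half-infinite cylinders to $X^N$ gives exactly the surface $\hat X\in\mathcal S(\Gamma)$ of Lemma 4(2). Applying Lemma 4(1) to the cylinders of $Z$, which have moduli $8/b_j$, gives
$$d(Z,\mathbf D\hat X)\le\frac\pi2\Big(\sum_jb_j\Big)^{1/2}.$$
With (5), we obtain
$$d(\mathbf D\hat X,O_P)\le C\sqrt{m+\ell_X(\Gamma)+\ell^N(\mathcal A)} . \tag{7}$$

**Step 4: comparison with $Q(H)$.** In every ideal triangle of $Q(H)$, cut off the three spikes along horocyclic arcs of length $1/e$. Since the shears vanish, the spikes assemble into disjoint embedded horoball neighbourhoods. For this truncation every arc has length at most $2$.

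Apply (7) to the surface $Q(H)$, for which $\hat X=Q(H)$. It gives $d(\mathbf DQ(H),O_P)\le C\sqrt m$, with the same point $O_P$ as before. By (6),
$$d(X,Q(H))\le d(X,\hat X)+\tfrac1{\sqrt2}\Big(d(\mathbf D\hat X,O_P)+d(O_P,\mathbf DQ(H))\Big).$$
Lemma 4(2) and (7) finish the proof. ∎

Together with Theorem C, this proves the upper bound in Theorem A.

## 5. The lower bound for the width

For $\ell>0$, define $\phi\in(0,\pi/2)$ by $\sin\phi=\operatorname{sech}(\ell/2)$, and put $K(\ell)=\phi+\sin\phi\cos\phi$. The function $K$ is decreasing. The following collar computation appears, for short curves, in [Wu, §3].

**Lemma 5.** Let $\beta_1,\dots,\beta_k$ be the curves of a multicurve, and let $\Lambda>0$. Put $F_i=\min(\ell_{\beta_i},\Lambda)^{1/2}$. Then for all $X,Y\in\overline{\mathcal T}$,
$$d(X,Y)^2\ge4K(\Lambda)\sum_i\big(F_i(X)-F_i(Y)\big)^2 .$$

*Proof.* Let $\beta$ be a simple closed geodesic of length $\ell$. Its annular cover is $\{x+iy:0<y<\pi\}/\ell\mathbb Z$ with length element $|dz|/\sin y$. The standard collar is $|y-\pi/2|<\phi$.

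A harmonic Beltrami differential lifts to $\mu=\overline{h(z)}\sin^2y$, with $h$ holomorphic and $\ell$-periodic. Let $h_0$ be the mean of $h$ on horizontal circles. Unfolding (F3) gives
$$d\ell_\beta(\mu)=\ell\operatorname{Re}h_0 . \tag{8}$$
By Cauchy–Schwarz on each horizontal circle,
$$\int_{\text{collar}}|\mu|^2dA\ge\ell|h_0|^2\int_{\pi/2-\phi}^{\pi/2+\phi}\sin^2y\,dy=\ell|h_0|^2K(\ell)\ge4K(\ell)\,\big|d\sqrt{\ell_\beta}(\mu)\big|^2 .$$

The collars of the $\beta_i$ are disjoint, so we may sum over those $i$ with $\ell_{\beta_i}\le\Lambda$. Integrating along paths proves the lemma on $\mathcal T$. It extends to $\overline{\mathcal T}$ by continuity. ∎

**End of the proof of Theorem A.** A triangulation with zero shears develops onto the Farey tessellation. So every component of $Q(H)$ is a quotient of $\mathbb H$ by a subgroup of $\mathrm{PSL}_2(\mathbb Z)$, whose hyperbolic elements have absolute trace at least $3$. Hence, on every $Q(H)$, the length of every simple closed curve lies in
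$$\{0\}\cup[\Lambda_0,\infty],\qquad\Lambda_0=2\operatorname{arccosh}\tfrac32>1.92 .$$

Let $X$ have a pants decomposition all of whose $\xi$ curves have length $\Lambda_0/4$. Apply Lemma 5 to these curves with $\Lambda=\Lambda_0$. For every $H$ and every $i$, we have $|F_i(X)-F_i(Q(H))|=\frac12\sqrt{\Lambda_0}$. Since
$$K(\Lambda_0)=\arcsin\tfrac23+\tfrac{2\sqrt5}9>1.22,$$
it follows that $d(X,Q(H))^2\ge K(\Lambda_0)\Lambda_0\,\xi>\frac94\xi$. ∎

## 6. The cost of an edge

### Proof of B(1)

The conformal map from a Euclidean equilateral triangle to an ideal triangle respects all symmetries. So $Q(H)$ is conformally the surface glued from unit equilateral triangles according to $\mathcal A$, with the vertices removed.

The two triangles adjacent to the flipped arc form a rhombus. Deform it affinely through rhombi with unit sides, changing the ratio of its diagonals from $1/\sqrt3$ to $\sqrt3$. Leave the other triangles unchanged. This gives a path from $Q(H)$ to $Q(H')$. The resulting map has dilatation $3$, which proves the Teichmüller bound.

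Parametrize the path by half the logarithm of the ratio of the diagonals, so that the parameter interval has length $\frac12\log3$. The tangent Beltrami differential has modulus $1$ on the rhombus and vanishes elsewhere. It remains to bound the hyperbolic area of the rhombus.

Let $r$ be the flat distance to the vertex set. Throughout the deformation, $\{0<r<\frac14\}$ is a disjoint union of punctured flat cones. By the Schwarz lemma, the hyperbolic density there is at most $1/\big(r\log\frac1{4r}\big)$. The angles of the rhombus sum to $2\pi$, so its part with $r<\frac18$ has hyperbolic area at most $2\pi/\log2$.

Every other point is the centre of an immersed flat disc of radius $\frac18$, so the density there is at most $16$. The rhombus has flat area at most $1$. Hence the path has WP length at most
$$\tfrac12\log3\cdot\sqrt{256+2\pi/\log2}<9 .\qquad∎$$

### Proof of B(2)

**Upper bound.** By B(1), it suffices to treat the case where $H'=(\Gamma\cup\alpha,\mathcal A')$ is obtained from $H=(\Gamma,\mathcal A)$ by adding a curve.

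Glue $2m$ regular right-angled hyperbolic hexagons according to $\mathcal A$. This gives a surface $V$ with geodesic boundary of length at most $Cm$, on which every arc of $\mathcal A$ has length $\operatorname{arccosh}2$. The geodesic $\alpha$ crosses each arc at most once, so $\ell_V(\alpha)\le Cm$. Every arc of $\mathcal A'$ is represented by a subarc of an arc of $\mathcal A$.

Let $DV$ be the closed hyperbolic double of $V$, and denote mirror images by bars. Apply Theorem D on $DV$, with collars of width zero, to the two hexagon decompositions
$$(\partial V,\ \mathcal A\cup\bar{\mathcal A})\qquad\text{and}\qquad(\partial V\cup\alpha\cup\bar\alpha,\ \mathcal A'\cup\bar{\mathcal A}').$$
Their zero-shear surfaces are $\mathbf DQ(H)$ and $\mathbf DQ(H')$, and both lie within $C\sqrt m$ of $DV$. By (6), $d(Q(H),Q(H'))\le C\sqrt m$.

**Lower bound.** The graph $\mathscr H$ is connected and $Q$ is not constant, so $\operatorname{Lip}(Q)>0$. This handles the finitely many types with $m<6$.

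Suppose $m\ge6$ and put $k=\lfloor m/2\rfloor$. Choose $\Gamma$ so that $\Sigma\smallsetminus\Gamma$ is a sphere with $m+2$ punctures. Triangulate it as follows.

- Take two cycles $u_1,\dots,u_k$ and $v_1,\dots,v_k$.
- Join them by the edges $u_iv_i$ and $v_iu_{i+1}$, with indices modulo $k$.
- Cone off each cycle to a further vertex.
- If $m$ is odd, insert one more vertex in one of the cone triangles.

Call the resulting hexagon decomposition $H$. The curve $\alpha$ running between the two cycles is compatible. Let $H'$ be obtained by adding it.

Let $\beta_i$ be the boundary of a neighbourhood of the edge $u_iv_i$. These $k$ curves form a multicurve. Each crosses $\alpha$ essentially, because each side of $\beta_i$ contains punctures from both sides of $\alpha$. So $\beta_i$ has infinite length on $Q(H')$.

On the other hand, $\beta_i$ crosses at most $9$ arcs of $H$. In an ideal triangle, the tangency points of the inscribed circle are joined by horocyclic arcs of length $1$. On $Q(H)$ these points match across edges, so $\beta_i$ has length at most $9$ there. Lemma 5 with $\Lambda=16$ gives
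$$d(Q(H),Q(H'))\ge2\sqrt{K(16)\,k}\ge c\sqrt m .\qquad∎$$

## 7. Polynomial quasi-isometry constants

The right inequality in B(3) follows from B(2). For the left one we make the arguments of [Br] and [GP] quantitative. Let $d_{\mathscr P}$ be the distance in the pants graph. We use two more published results.

**(F7)** (Parlier [P2, Theorem 1.1].) A finite-area hyperbolic surface $Y$, possibly with cusps and geodesic boundary, has a pants decomposition whose curves have length at most $\max(\ell(\partial Y),\operatorname{area}Y)$.

**(F8)** (Lackenby–Yazdi [LY].) If $i(P,P')\ge2$, then $d_{\mathscr P}(P,P')\le Cm^2\log i(P,P')$. If $i(P,P')\le1$, the distance is at most $1$.

**Lemma 6.** $d_{\mathscr P}(P,P')\le Cm^2\log(2m)\,\big(1+d(O_P,O_{P'})\big)$.

*Proof.* Call $P$ *adapted* to $X\in\mathcal T$ if it contains every simple closed geodesic of length at most $1$, and all its curves have length at most $2\pi m$. Adapted decompositions exist: cut along the geodesics of length at most $1$ and apply (F7). Also, $P$ is adapted to all points of $\mathcal T$ close enough to $O_P$.

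By subdividing a path, it suffices to find a universal $c_0>0$ with the following property. If $X,Y$ are joined in $\mathcal T$ by a path of length at most $c_0$, and $P,P'$ are adapted to them, then $d_{\mathscr P}(P,P')\le Cm^2\log(2m)$.

Apply Lemma 5 to a single curve, with $\Lambda=1$. For small $c_0$, a curve of length at most $\frac12$ somewhere on the path has length less than $1$ all along it, and so lies in $P\cap P'$. By the collar theorem, all along the path the geodesics of $P\smallsetminus P'$ and of $P'\smallsetminus P$ stay in $\{\operatorname{inj}\ge\frac14\}$.

In that region, the mean value inequality gives $|\mu|\le C\|\mu\|$ for harmonic $\mu$. In (8), $|h_0|$ is at most the maximum of $|\mu|$ on $\beta$. Hence $\|d\log\ell_\beta\|\le C$ along the path for these curves. On $Y$, both $P\smallsetminus P'$ and $P'\smallsetminus P$ therefore have total length at most $Cm^2$.

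Cut each of these two systems into at most $Cm^2$ segments of length at most $\frac18$. Two such segments cross at most once, so $i(P,P')\le Cm^4$. Now apply (F8). ∎

For a pants decomposition $P$, let $H_P$ consist of $P$ and the three seams of each pair of pants. Then $Q(H_P)=O_P$. Every triangulation of a pair of pants is within one flip of its seams.

**Lemma 7.** We have $d_{\mathscr H}(H_P,H_{P'})\le6\,d_{\mathscr P}(P,P')$. Moreover, every vertex of $\mathscr H$ lies within $Cm$ of some $H_P$.

*Proof.* Suppose $P,P'$ are adjacent. They differ in a one-holed torus or a four-holed sphere. This subsurface has a triangulation for which both exchanged curves are compatible: the square with a diagonal in the first case, and the tetrahedron in the second. Use seams in the other pairs of pants. Adding either curve and making at most two flips gives $H_P$ or $H_{P'}$. This proves the first assertion.

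For the second, let $F$ be a component of $\Sigma\smallsetminus\Gamma$ that is not a pair of pants. It suffices to show that $F$ contains a compatible curve after at most two flips. Indeed, some $H_P$ is then reached in at most $3\xi+m$ moves.

Let $G$ be the trivalent spine of $F$ dual to the triangulation. Any non-peripheral embedded cycle of $G$ is compatible. So suppose that all embedded cycles are peripheral. They generate $H_1(F)$, so $F$ is planar, and each of them bounds a face of $G$.

If two distinct embedded cycles met, $G$ would contain a theta graph. Its three complementary regions would all be faces, and $F$ would be a pair of pants. So the embedded cycles are pairwise disjoint, and there are at least three of them.

Collapsing the cycles gives a tree whose leaves are collapsed cycles and whose uncollapsed vertices are trivalent. Consider an endpoint of a longest path in this tree. Its neighbour is either a collapsed cycle or is adjacent to a second leaf. Thus two cycles of $G$ are joined by a path of at most two edges.

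Flipping the arcs dual to these edges, one after the other, makes the two cycles share an edge. By the theta graph argument, the new spine has a non-peripheral embedded cycle. ∎

**Proof of B(3).** Given $H,H'$, choose $H_P,H_{P'}$ within distance $Cm$ of them. By B(2),
$$d(O_P,O_{P'})\le d(Q(H),Q(H'))+Cm^{3/2}.$$
Lemmas 6 and 7 now give
$$d_{\mathscr H}(H,H')\le Cm+6\,d_{\mathscr P}(P,P')\le Cm^2\log(2m)\Big(d(Q(H),Q(H'))+m^{3/2}\Big),$$
which is the left inequality of B(3). ∎
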